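\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newtheorem{lemma}{Lemma}

\title[The Polyharmonic Faber--Krahn Inequality]{The Polyharmonic Faber--Krahn Inequality\\ up to an Absolute Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among open subsets of $\R^d$ of given volume, the ball is conjectured to
minimise the lowest Dirichlet eigenvalue of $(-\Delta)^m$. We prove that no
set has an eigenvalue below one sixteenth of that of the ball, whatever the
order $m$ and the dimension $d$. The proof distributes the energy over affine
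planes and uses a variational problem for convex bodies to select one tangent
hyperplane. There the eigenvalue is estimated by means of the conic
Gauss--Bonnet formula and a sharp inequality for the Bergman kernel. We
illustrate the resulting bounds in five dimensions. The conjecture itself, with
constant $1$, is not proved.
\end{abstract}
\maketitle

\section{Introduction}

Faber--Krahn inequalities limit how low the fundamental tone of a body can be,
given only its volume. For an open set $\Omega\subset\R^d$, $d\ge2$, of finite
measure, the lowest Dirichlet eigenvalue of the polyharmonic operator is
\[
\lambda_m(\Omega)=\inf_u\frac{\E(u)}{\int u^2},\qquad
\E(u)=\int u\,(-\Delta)^mu,
\]
where $u$ runs over the non-zero real functions in $C_0^\infty(\Omega)$. Let
$\Ball$ be the unit ball. The generalised Rayleigh--Faber--Krahn conjecture,
stated for example by Buoso and Freitas~\cite{BF25}, asserts that
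\begin{equation}\label{eq:conj}
|\Omega|^{2m/d}\lambda_m(\Omega)\ge|\Ball|^{2m/d}\lambda_m(\Ball).
\end{equation}
For $m=1$ this is the theorem of Faber and Krahn. For $m=2$ it is Rayleigh's
conjecture on the clamped plate. Talenti~\cite{Tal81} proved that case with a
factor of at least $1/2$ on the right-hand side, and Ashbaugh and
Laugesen~\cite{AL96} with a factor tending to $1$ as $d\to\infty$. The sharp
form is due to Nadirashvili~\cite{Nad95} and Ashbaugh and Benguria~\cite{AB95}
for $d=2,3$; the other dimensions are covered by the recent
preprints~\cite{Sur26,DSZ26a,DSZ26b}.

For $m\ge3$ we know of no counterpart of Talenti's theorem. Optimal sets are
known to exist when $d\le4m$~\cite{Ley24}, but the available lower bounds are
far from~\eqref{eq:conj}. Take $|\Omega|=|\Ball|$, write $n=d/2$, and let
$(x)_m=x(x+1)\cdots(x+m-1)$. For the ball it is shown in~\cite{BF25} that
\begin{equation}\label{eq:BF}
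4^mm!\,(n)_m\le\lambda_m(\Ball)\le
U:=\frac{4^m(m!)^2}{(m+n)\Beta(n,2m+1)},
\end{equation}
where $\Beta$ is the beta function; the upper bound is the Rayleigh quotient of
$(1-|x|^2)^m$. Thus $\lambda_m(\Ball)$ grows factorially in $m$. By contrast,
the Fourier-analytic bound of Levine and Protter~\cite{LP85} grows only
geometrically, as does the bound $\lambda_m(\Omega)\ge\lambda_2(\Omega)^{m/2}$
of~\cite{BF25}. The volume bound that follows from Owen's Hardy--Rellich
inequality~\cite{Owen99} is factorial, but still misses by a factor unbounded in
$m$. It is therefore natural to ask whether \eqref{eq:conj} holds with a
constant independent of the order and the dimension. We show that it does:
\begin{equation}\label{eq:main}
|\Omega|^{2m/d}\lambda_m(\Omega)\ge\frac1{16}\,|\Ball|^{2m/d}\lambda_m(\Ball)
\end{equation}
\emph{for all $m\ge1$, all $d\ge2$, and every open $\Omega\subset\R^d$ of finite
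positive measure.} Nothing is assumed about the boundary of $\Omega$ or the sign
of the eigenfunction. We stress that \eqref{eq:main} falls short of the
conjecture by the factor $16$, which our method cannot remove entirely; see
Sec.~\ref{sect:remarks}.

The central step is the following explicit bound. Put
\begin{equation}\label{eq:W}
W(r,\rho)=\sum_{0\le l\le n-1}\binom nl r^{2l}\rho^{2n-2l},
\end{equation}
a truncation of the binomial series for $(r^2+\rho^2)^n$. If $|\Omega|=|\Ball|$,
then for each integer $j$ with $1\le j<\min(m,n)$,
\begin{equation}\label{eq:boundB}
\lambda_m(\Omega)\ge\frac{4^m(m-j)\,(m-1)!^2}{\Beta(n-j,m+j)\,M_j},\qquad
M_j=\sup_{W(r,\rho)\le1}r^{2j}\rho^{2m-2j}.
\end{equation}
Here $2j$ is the dimension of the planes over which the energy is distributed,
and it may be chosen to suit $m$ and $d$. Two companion bounds deal with
$d\le8$ and with $d>8m$.

In terms of the normalised eigenvalue $\lambda_m^{1/(2m)}$, the factor lost
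in~\eqref{eq:main} is $1-O(1/m)$, uniformly in $d$. In particular, the expansion
found in~\cite{BF25} for the ball is also that of the optimal value:
\[
\inf_{|\Omega|=|\Ball|}\lambda_m(\Omega)^{1/(2m)}
=\frac{2m}{\e}+\frac{d}{2\e}\log m+O(1)\qquad(m\to\infty,\ d\text{ fixed}).
\]

We proceed as follows. Sec.~\ref{sect:reduction} reduces the problem to one on a
single hyperplane, and Sec.~\ref{sect:point} estimates the value of a function
at a point in terms of its energy. These are combined in
Sec.~\ref{sect:bounds} to give three lower bounds, which are optimised and
compared with the ball in Sec.~\ref{sect:optimisation}. An example occupies
Sec.~\ref{sect:example}, and Sec.~\ref{sect:remarks} explains why the constant
$1$ is not reached.

\section{Reduction to a tangent hyperplane}\label{sect:reduction}

Fix a non-zero real $u\in C_0^\infty(\Omega)$. By scaling, and by discarding the
part of $\Omega$ far from the support of $u$, we may suppose that $\Omega$ is
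bounded and $|\Omega|\le|\Ball|$. Angle brackets denote averages with respect to
the invariant probability measure on a sphere or a Grassmannian. If $A$ is a
symmetric operator, $A|_L$ is its compression to the subspace $L$. For a
function $v$ on a Euclidean space of dimension $k$ we write
\[
E(v)=\frac{2}{4^m|S^{k-1}|}\,\E(v),
\]
with $\E$ formed from the Laplacian of that space.

Affine $k$-planes $H=z+L$ carry the measure $\d H$ obtained by integrating over
$z\in L^\perp$ and averaging over $L$. Plancherel's theorem and the moments of
the beta distribution give
\begin{equation}\label{eq:slice}
\int\E(u|_H)\,\d H=\av{|P_L\theta|^{2m}}_L\E(u)=\frac{(k/2)_m}{(n)_m}\,\E(u),
\end{equation}
where $P_L$ is the orthogonal projection and $\theta$ is any unit vector.

\begin{lemma}\label{lem:contact}
Let $d\ge3$, $\Lambda>\E(u)/\int u^2$ and $\eta>0$. Let $p_j\ge0$, for integers
$1\le j<n$, have sum $1$. Then there are a point $x$ with $u(x)\ne0$, a
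$(d-1)$-dimensional subspace $V$, and a positive definite operator $R$ on $V$,
such that
\begin{gather}
\sum_j\frac{4^mp_j}{\Beta(n-j,m+j)}
\av{\det(R^{-1}|_L)\,E(u|_{x+L})}_{L\subset V,\ \dim L=2j}
\le\Lambda u(x)^2,\label{eq:contact}\\
\av{\int_0^\infty\one_\Omega(x+\rho\theta)\,
\partial_\rho W(r_\theta,\rho)\,\d\rho}_{\theta\in V}\le1+\eta,\label{eq:volume}
\end{gather}
where $r_\theta=\det(R|_{V\cap\theta^\perp})^{1/(d-2)}$ for unit vectors
$\theta\in V$.
\end{lemma}

The device of minimising a boundary term minus a bulk term is familiar from the
theory of Cheeger sets. Here the boundary term is the energy of the planes that
meet a convex body.

\begin{proof}[Proof of Lemma~\ref{lem:contact}]
Put $w_j=p_j(n)_m/(j)_m$. For non-empty compact convex subsets $K$ of a closed
ball containing $\Omega$, define
\[
\mathcal F(K)=\sum_jw_j\int_{\dim H=2j,\ H\cap K\ne\emptyset}
\bigl(\E(u|_H)+\epsilon\bigr)\,\d H-\Lambda\int_Ku^2 .
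\]
By \eqref{eq:slice}, $\mathcal F$ is negative on the whole ball if $\epsilon>0$
is small. The integrands are bounded, so $\mathcal F$ is continuous in the
Hausdorff metric, and Blaschke's selection theorem provides a minimiser $K$.
Since $\mathcal F(K)<0$, it has interior points.

Let $h$ be the support function of $K$. By Alexandrov's theorem
(see~\cite{Sch14}), $h$ has a second-order Taylor expansion at almost every unit
vector $\nu$. For such $\nu$ put $V=\nu^\perp$, $x=\nabla h(\nu)\in K$ and
$R_0=D^2h(\nu)|_V\ge0$.

We first prove \eqref{eq:contact} for every such $\nu$ and every $R>R_0$. Write
$y=x+y'+y_\nu\nu$ with $y'\in V$, and set
\[
\chi(y)=y_\nu+\tfrac12\,y'\cdot R^{-1}y'.
\]
Choose $R_0<R_1<R$. For $y\in K$ and small $\zeta\in V$ we have
\[
y\cdot(\nu+\zeta)\le h(\nu+\zeta)\le
x\cdot(\nu+\zeta)+\tfrac12\,\zeta\cdot R_1\zeta .
\]
Taking $\zeta=R_1^{-1}y'$ shows that $\chi<0$ on $(K\cap O)\setminus\{x\}$, for
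some closed ball $O$ centred at $x$. For small $\delta>0$ the set
$Z=\{y\in K\cap O:\chi(y)>-\delta\}$ therefore avoids $\partial O$. It is
relatively open in $K$, has positive volume, and shrinks to $x$ as $\delta\to0$.

A segment in $K$ which starts in $Z$, and along which $\chi$ does not decrease,
cannot leave $Z$. As $\chi$ is convex, this has two consequences. First,
$K\setminus Z$ is convex. Second, if $y\in Z$ and $L\perp\nabla\chi(y)$, then the
plane $y+L$ meets $K$ but not $K\setminus Z$. The integral of a function
$\Phi(H)$ over the $k$-planes of this kind is
\begin{equation}\label{eq:jac}
\frac{|S^{d-k-1}|}{|S^{d-1}|}\int_Z|\nabla\chi|^{-k}
\av{\det(D^2\chi|_L)\,\Phi(y+L)}_{L\perp\nabla\chi(y)}\d y .
\end{equation}
This is the coarea formula. Indeed, on almost every plane $\chi$ is a strictly
convex quadratic, so $\delta_0(P_L\nabla\chi)\det(D^2\chi|_L)$ is the unit mass
at its minimum point; and the density of $P_L\xi$ at $0$, for random $L$, is
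$|\xi|^{-k}|S^{d-k-1}|/|S^{d-1}|$.

Insert \eqref{eq:jac} in the inequality
$\mathcal F(K\setminus Z)\ge\mathcal F(K)$, divide by $|Z|$ and let
$\delta\to0$. We obtain
\[
\sum_jw_j\frac{|S^{d-2j-1}|}{|S^{d-1}|}
\av{\det(R^{-1}|_L)\bigl(\E(u|_{x+L})+\epsilon\bigr)}_{L\subset V}
\le\Lambda u(x)^2 .
\]
Hence $u(x)\neq0$, and \eqref{eq:contact} follows from
$|S^{k-1}|=2\pi^{k/2}/\Gamma(k/2)$.

It remains to choose $\nu$. We claim that, for any convex body,
\begin{equation}\label{eq:GB}
\av{\av{\int_0^\infty\one_\Omega(x+\rho\theta)\,
\partial_\rho W(r_\theta,\rho)\,\d\rho}_{\theta\perp\nu}}_\nu\le1,
\end{equation}
where $x=\nabla h(\nu)$ and $r_\theta$ is formed from $R_0$. Suppose first that
$h$ is smooth and $R_0>0$. For $y\notin K$, the convex cone
$C_y=\{\xi:h(\xi)\le y\cdot\xi\}$ is not a subspace, and its boundary meets
$S^{d-1}$ in a smooth hypersurface $\Sigma_y$. At $\nu\in\Sigma_y$ we have
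$y=x+\rho\theta$ with $\theta\perp\nu$. The spherical gradient of
$y\cdot\nu-h(\nu)$ there is $\rho\theta$, and the shape operator of $\Sigma_y$ is
$A=\rho^{-1}R_0|_{V\cap\theta^\perp}$.

We use two standard facts about the conic intrinsic volumes $v_i(C_y)\ge0$. By
Weyl's tube formula (see~\cite{AmB12}),
\[
v_{d-1-i}(C_y)=\frac{1}{|S^i|\,|S^{d-2-i}|}\int_{\Sigma_y}\sigma_i(A)
\qquad(0\le i\le d-2),
\]
where $\sigma_i$ is the $i$th elementary symmetric function. By the
Gauss--Bonnet formula~\cite[Sec.~6.5]{SW08}, the $v_i$ with $i$ of either given
parity have sum $1/2$. Maclaurin's inequality gives
$\sigma_i(A)\ge\binom{d-2}{i}(r_\theta/\rho)^i$, and the duplication formula
gives
\[
\frac{2\,|S^{d-2}|}{|S^{2l}|\,|S^{d-2-2l}|}\binom{d-2}{2l}=\binom{n-1}{l}.
\]
Summing over $i=2l$, we find
\[
\frac1{|S^{d-2}|}\int_{\Sigma_y}\sum_{0\le l\le n-1}
\binom{n-1}{l}\Bigl(\frac{r_\theta}{\rho}\Bigr)^{2l}\le1 .
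\]
Now integrate over $y\in\Omega\setminus K$. By the coarea formula, the measure on
the pairs $(y,\nu)$ is $\rho^{d-1}\,\d\rho\,\d\theta\,\d\nu$. Since
$|\Omega|\le|S^{d-1}|/d$ and $d\binom{n-1}{l}=(d-2l)\binom nl$, this proves
\eqref{eq:GB}.

For a general body, average $h$ smoothly over small rotations and add a small
multiple of $|\xi|$. The first and second derivatives of the resulting smooth
support functions converge almost everywhere to those of $h$. As $\Omega$ is
open, Fatou's lemma gives \eqref{eq:GB} in general.

Thus the inner average in \eqref{eq:GB} is at most $1$ for a set of $\nu$ of
positive measure. Choose one at which $h$ has a second-order expansion. Since
$\Omega$ is bounded, $R=R_0+\epsilon'I$ satisfies \eqref{eq:volume} for small
$\epsilon'>0$.
\end{proof}

\section{Estimates for the value at a point}\label{sect:point}

To use \eqref{eq:contact} we must bound $E(v)$ from below in terms of $v(0)$.
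Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\R^k$, with
mean square $1$ on the unit sphere, and put $\mu=k/2+\ell$. On functions
$Y(y)\phi(s)$, $s=|y|^2$, the operator $\Delta^m$ acts on $\phi$ as
$4^ms^{1-\mu}\partial_s^ms^{m+\mu-1}\partial_s^m$, as may be checked on
monomials. Therefore
\begin{equation}\label{eq:radial}
E(Y\phi)=\int_0^\infty s^{m+\mu-1}\phi^{(m)}(s)^2\,\d s .
\end{equation}
Our first estimate uses only the even part of a function.

\begin{lemma}\label{lem:ray}
For real $v\in C_0^\infty(\R^{2j})$, put
$v_\theta(s)=\frac12\bigl(v(\sqrt s\,\theta)+v(-\sqrt s\,\theta)\bigr)$. Then
\[
E(v)\ge\av{\int_0^\infty s^{m+j-1}v_\theta^{(m)}(s)^2\,\d s}_\theta .
\]
\end{lemma}

\begin{proof}
Both sides are diagonal in spherical harmonics, and odd degrees do not
contribute on the right. A component $Y\phi$ of degree $2l$ contributes
$\int s^{m+j-1}((s^l\phi)^{(m)})^2$. For $\alpha\ge m-1$, integration by parts
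gives
\[
\int_0^\infty s^\alpha\bigl((s\phi)^{(m)}\bigr)^2
=\int_0^\infty s^{\alpha+2}\bigl(\phi^{(m)}\bigr)^2
-m(\alpha+1-m)\int_0^\infty s^\alpha\bigl(\phi^{(m-1)}\bigr)^2 .
\]
Drop the last term, iterate $l$ times, and compare with \eqref{eq:radial}.
\end{proof}

Passing to the even part can double the volume of the support. This costs a
factor $2^{m/n}$, which is too much when $m$ is large compared with $d$. The
second estimate avoids it. For a bounded open set $D\ni0$, define the
logarithmic radius $\rho_D(\theta)$ by
\[
\log\rho_D(\theta)=\log\epsilon+\int_\epsilon^\infty\one_D(\rho\theta)\,
\frac{\d\rho}{\rho}\qquad(\epsilon\text{ small}).
\]
We need two facts about a smoothly bounded plane domain $D\ni0$, whose Green
function is $G(z)=\log(c/|z|)+O(|z|)$. The first is the higher-order Suita
inequality of B{\l}ocki and Zwonek~\cite{BZ18}: for each integer $\kappa\ge1$
there is a holomorphic function $\varphi$ on $D$ with
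\begin{equation}\label{eq:BZ}
\varphi(z)=z^{\kappa-1}+O(z^\kappa),\qquad
\int_D|\varphi|^2\le\frac\pi\kappa\,c^{2\kappa}.
\end{equation}
The second goes back to Marcus~\cite{Mar64}:
\begin{equation}\label{eq:Marcus}
\log c\le\av{\log\rho_D}_\theta .
\end{equation}
To see this, note that $G$ has Dirichlet integral $2\pi\log(c/\epsilon)+o(1)$
outside the disc of radius $\epsilon$. On each ray the Cauchy--Schwarz inequality
gives $G(\epsilon\theta)^2\le\log(\rho_D(\theta)/\epsilon)
\int_\epsilon^\infty|\partial_\rho G|^2\rho\,\d\rho$. Divide by the logarithm,
average using Jensen's inequality, and let $\epsilon\to0$.

\begin{lemma}\label{lem:complex}
Let $1\le j<m$, let $D\subset\R^{2j}$ be a bounded open set containing $0$, and
let $v\in C_0^\infty(D)$ be real. Then
\[
E(v)\ge(m-j)\,(m-1)!^2\,v(0)^2\exp\bigl(-2(m-j)\av{\log\rho_D}_\theta\bigr).
\]
\end{lemma}

\begin{proof}
Write $T_0$ for the trace-free part of a symmetric tensor $T$. By Plancherel's
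theorem, $\int|(\nabla^mv)_0|^2=b\,\E(v)$, where $b=|(\theta^{\otimes m})_0|^2$
for any unit vector $\theta$.

Fix $\theta$, and for unit vectors $\omega\perp\theta$ put
$\zeta_\omega=(\theta+\i\omega)^{\otimes m}$. These tensors are trace-free, and
their Hermitian inner products are $(1+\omega\cdot\omega')^m$. This kernel is
non-negative. Its average over $\omega'$ is $|\bar\zeta|^2$, where
$\bar\zeta=\av{\zeta_\omega}_\omega$. Schur's test therefore gives
\[
\av{|T\cdot\zeta_\omega|^2}_\omega\le|\bar\zeta|^2\,|T_0|^2 .
\]
The tensor $\bar\zeta$ is trace-free and invariant under the stabiliser of
$\theta$, so it is a multiple of $(\theta^{\otimes m})_0$, by uniqueness of zonal
harmonics. Since $\bar\zeta\cdot\theta^{\otimes m}=1$, we have
$|\bar\zeta|^2=1/b$.

Apply this at each point $y\ne0$, with $\theta=y/|y|$ and $T=\nabla^mv(y)$, and
integrate. Identify the plane $\Pi$ spanned by $\theta$ and $\omega$ with the
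complex plane, so that $|T\cdot\zeta_\omega|=2^m|\bar\partial^mv|$. In polar
coordinates the result is
\begin{equation}\label{eq:planes}
E(v)\ge\frac1\pi\av{\int_\Pi|z|^{2j-2}|\bar\partial^mv|^2}_\Pi ,
\end{equation}
the average being over two-dimensional subspaces.

Fix $\Pi$. Choose a smoothly bounded open subset of $D\cap\Pi$ containing $0$
and the support of $v|_\Pi$, and let $D'$ be its component containing $0$. The
function
\[
g=\sum_{i=0}^{m-1}\frac{(-\bar z)^i}{i!}\,\bar\partial^iv
\qquad\text{satisfies}\qquad g(0)=v(0),\quad
\bar\partial g=\frac{(-\bar z)^{m-1}}{(m-1)!}\,\bar\partial^mv,
\]
and its restriction to $D'$ has compact support. Take $\varphi$ as in
\eqref{eq:BZ} for $D'$, with $\kappa=m-j$. The Cauchy--Pompeiu formula for
$g\varphi/z^{\kappa-1}$ gives
$v(0)=-\pi^{-1}\int_{D'}z^{-\kappa}\varphi\,\bar\partial g$, whence
\[
v(0)^2\le\frac{c^{2\kappa}}{\pi\kappa\,(m-1)!^2}
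\int_\Pi|z|^{2j-2}|\bar\partial^mv|^2 .
\]
Estimate $c$ by \eqref{eq:Marcus} and $\rho_{D'}\le\rho_D$, substitute in
\eqref{eq:planes}, and use Jensen's inequality in $\Pi$.
\end{proof}

\section{Three lower bounds}\label{sect:bounds}

The simplest bound needs only lines. Averaging over lines goes back to
Davies~\cite{Dav89}; it was applied to $(-\Delta)^m$ in~\cite{Owen99}, and used to
obtain volume terms in~\cite{HHL02}. Let $T$ be the solution operator of
$(-1)^m\d^{2m}/\d t^{2m}$ on $(-l,l)$ with Dirichlet conditions. As in
\cite[Sec.~7]{EF07}, we use the facts that its kernel is
non-negative~\cite{Bog05} and that $T1=f/(2m)!$, where $f=(l^2-t^2)^m$. They give
$\int\phi\,T\phi\le\int\phi^2f/(2m)!$ by Schur's test. For
$g\in C_0^\infty(-l,l)$ we have $(\int g\phi)^2\le\E(g)\int\phi\,T\phi$, and the
choice $\phi=g/f$ yields
\[
\E(g)\ge(2m)!\int g^2/f .
\]

Apply this on each component of each line section of $\Omega$. At a point $y$, the
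weight $f$ equals $(\rho_0(\theta)\rho_0(-\theta))^m$, where $\rho_0(\theta)$ is
the distance from $y$ to $\partial\Omega$ in the direction $\theta$. Since
$\av{\rho_0^d}\le1$, Jensen's inequality gives $\av{1/f}\ge1$. Using
\eqref{eq:slice} with $k=1$, we conclude that
\begin{equation}\label{eq:boundA}
\lambda_m(\Omega)\ge4^mm!\,(n)_m .
\end{equation}
So the lower bound in \eqref{eq:BF} holds for every set of the same volume.

For the other two bounds take $x,V,R$ from Lemma~\ref{lem:contact}, and put
$r=(\det R)^{1/(d-1)}$. If $A>0$ and $(e_i)$ is an orthonormal eigenbasis of
$A|_L$, then
$\log\det(A|_L)=\sum_i\log(e_i\cdot Ae_i)\ge\sum_ie_i\cdot(\log A)e_i$.
Averaging gives
\begin{equation}\label{eq:logdet}
\av{\log\det(R^{-1}|_L)}_L\ge-2j\log r,\qquad
\av{\log r_\theta}_\theta\ge\log r .
\end{equation}
Moreover $W$ is increasing and convex in $(\log r,\log\rho)$. Hence, for any
positive function $\rho(\theta)$ with geometric mean $\bar\rho$,
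\begin{equation}\label{eq:WJ}
W(r,\bar\rho)\le\av{W(r_\theta,\rho(\theta))}_\theta .
\end{equation}

To prove \eqref{eq:boundB}, take $p_j=1$, and let $\rho(\theta)$ be the
logarithmic radius of $\Omega-x$ in the direction $\theta\in V$. By
\eqref{eq:contact}, Lemma~\ref{lem:complex}, Jensen's inequality and
\eqref{eq:logdet},
\[
\Lambda\ge\frac{4^m(m-j)\,(m-1)!^2}{\Beta(n-j,m+j)}\;r^{-2j}\bar\rho^{\,2j-2m}.
\]
As $\rho\,\partial_\rho W$ increases with $\rho$, the integral in
\eqref{eq:volume} is at least $W(r_\theta,\rho(\theta))$. So
$W(r,\bar\rho)\le1+\eta$ by \eqref{eq:WJ}. Since $W$ is homogeneous,
\eqref{eq:boundB} follows on letting $\eta\to0$ and
$\Lambda\to\E(u)/\int u^2$.

In high dimensions we use several values of $j$ at once. Let $m\ge2$, let $a$ be
an integer with $1\le a<n$, and take
\[
p_j=\binom{a-1}{j-1}\frac{\Beta(n-j,m+j)}{\Beta(n-a,m+1)}\qquad(1\le j\le a).
\]
These have sum $1$, by the binomial theorem under the beta integral. Put
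$v=u(x+\cdot)$ and
\[
D_j(\theta)=\av{\det(R^{-1}|_L)}_{\theta\in L\subset V,\ \dim L=2j},\qquad
\Xi_\theta(s)=\sum_{j=1}^a\binom{a-1}{j-1}D_j(\theta)s^j .
\]
Then \eqref{eq:contact} and Lemma~\ref{lem:ray} give
\[
\Lambda u(x)^2\ge\frac{4^m}{\Beta(n-a,m+1)}
\av{\int_0^\infty s^{m-1}\Xi_\theta(s)\,v_\theta^{(m)}(s)^2\,\d s}_\theta .
\]

This time let $\rho(\theta)$ be the least $\rho>0$ for which neither of the
points $x\pm\rho\theta$ lies in $\Omega$. From \eqref{eq:volume} and
\eqref{eq:WJ}, $W(r,\bar\rho)\le2(1+\eta)$. The function $v_\theta$ vanishes near
$s=\rho(\theta)^2$. By Taylor's formula and the Cauchy--Schwarz inequality, the
last integral is therefore at least $(m-1)!^2u(x)^2/I_\theta$, where
\[
I_\theta=\int_0^{\rho(\theta)^2}\frac{s^{m-1}}{\Xi_\theta(s)}\,\d s .
\]
In the variable $\log s$, the integrand and its cut-off are jointly log-concave in
$\log s$, $\log\rho$ and the $\log D_j$. By Pr\'ekopa's theorem~\cite{Pre73} that
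marginals of log-concave functions are log-concave, $\log I_\theta$ is concave in
$\log\rho$ and the $\log D_j$. It decreases in each $D_j$, and
$\av{\log D_j}\ge-2j\log r$ by \eqref{eq:logdet}. Thus $\av{1/I_\theta}$ is at
least the value of $1/I$ at $\rho=\bar\rho$, $D_j=r^{-2j}$. We arrive at
\begin{equation}\label{eq:boundC}
\lambda_m(\Omega)\ge\frac{4^m(m-1)!^2}{\Beta(n-a,m+1)\,N_a},\qquad
N_a=\sup_{W(r,\rho)\le2}r^{2m}\int_0^{\rho^2/r^2}
\frac{\xi^{m-2}\,\d\xi}{(1+\xi)^{a-1}} .
\end{equation}

\section{Optimisation over the dimension of the planes}\label{sect:optimisation}

We now prove \eqref{eq:main}. The cases $m=1,2$ follow from the theorems of
Faber--Krahn and Talenti, so assume $m\ge3$. If $d\le8$, then \eqref{eq:boundA}
and \eqref{eq:BF} give
\[
\frac{\lambda_m(\Omega)}{\lambda_m(\Ball)}\ge\prod_{i=1}^m\frac{m+i}{m+n+i}
\ge\exp\Bigl(-n\sum_{i=1}^m\frac1{m+i}\Bigr)\ge2^{-n}\ge\frac1{16}.
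\]

From now on $n\ge9/2$. Put $q=\rho^2/(r^2+\rho^2)$ and $\gamma=3m/(2n)$. The
inequality $\binom nl\ge\binom{\lfloor n\rfloor-1}{l}$ in \eqref{eq:W} shows that
$W\ge(r^2+\rho^2)^nq^{3/2}$, that is,
\begin{equation}\label{eq:Wlow}
(r^2+\rho^2)^m\le W^{m/n}q^{-\gamma}.
\end{equation}

\subsection*{The range $n\le4m$}
Let $m'=m-\gamma$, so that $m'\ge2m/3$. By \eqref{eq:Wlow},
$M_j\le\max_q(1-q)^jq^{m'-j}$ for $j<m'$. Dividing \eqref{eq:boundB} by $U$, we
obtain
\begin{equation}\label{eq:ratio}
\frac{\lambda_m(\Omega)}{\lambda_m(\Ball)}\ge\Bigl(1-\frac{j^2}{m^2}\Bigr)\e^{F(j)},
\qquad
\e^{F(z)}=\frac{\Beta(n,2m+1)}{\Beta(n-z,m+z+1)}\,
\frac{m'^{\,m'}}{z^z(m'-z)^{m'-z}} .
\end{equation}
We treat $z$ as a real variable and then round. Set
\[
t_0=\frac{n-1/2}{m+m'+n},\qquad q_0=1-t_0,\qquad z_0=m't_0 .
\]
Then $n-z_0-\frac12=t_0(m+n)\ge2$ and $m+z_0+\frac12=q_0(m+n)$. Also
\[
0.84<\frac{2m(n-1/2)}{5m+3n}\le z_0<\frac{mn}{2m+n},\qquad
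m'-z_0\ge\frac{m'(m+m')}{m+m'+n}\ge\frac{10}{17}.
\]
An integer $j$ nearest to $z_0$ therefore satisfies $1\le j<\min(m',n)$.

Let $\Psi$ be the digamma function. We use $\Psi'(y)<1/(y-\frac12)$, which shows
that $\Psi(y)-\log(y-\frac12)$ decreases to zero; it is below $0.02$ for
$y\ge5/2$. The quotient of beta functions in \eqref{eq:ratio} is the mean of
$t^z(1-t)^{m-z}$ under the beta law with parameters $n-z$ and $m+z+1$. Under that
law, with $z=z_0$, the mean of $\log t$ is
\[
\Psi(n-z_0)-\Psi(m+n+1)\ge\log t_0-\frac1{2(m+n)},
\]
and similarly for $\log(1-t)$ and $q_0$. Jensen's inequality now gives
\[
F(z_0)\ge\gamma\log q_0-\frac m{2(m+n)}\ge-\frac45-\frac m{2(m+n)},
\]
because $-\gamma\log q_0\le\gamma t_0/q_0\le(3n-\frac32)/(4n-3)\le\frac45$.

Next, $F'(z)=\Psi(n-z)-\Psi(m+z+1)-\log z+\log(m'-z)$, so $|F'(z_0)|<0.02$.
Expand $F$ about $z_0$. The Taylor remainders of the two gamma terms and of
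$z\log z$ are bounded by their second derivatives. For the term in $y=m'-z$, use
$y\log(y/y_0)-y+y_0\le(y-y_0)^2/y_0$. Since $|j-z_0|\le1/2$,
\[
F(z_0)-F(j)\le0.01+\frac18\Bigl(\frac23+\frac14+\frac1{0.84}\Bigr)+\frac{17}{40}<0.7 .
\]

If $n\le m$, then $j\le m/3+1/2\le m/2$. If $m<n\le4m$, then $j\le2m/3+1/2$, and
so $j\le3m/4$, as $j$ is an integer and $m\ge3$. In either case
\[
\Bigl(1-\frac{j^2}{m^2}\Bigr)\e^{-m/(2(m+n))}\ge
\min\Bigl(\frac34\,\e^{-1/2},\frac7{16}\,\e^{-1/4}\Bigr)>0.34 .
\]
The ratio \eqref{eq:ratio} thus exceeds $0.34\,\e^{-3/2}>1/16$.

\subsection*{The range $n>4m$}
Now $n>12$ and $\gamma<3/8$. We use \eqref{eq:boundC} with
$a=\lfloor n/2\rfloor+1$. The substitution $\xi=w/(1-w)$ and \eqref{eq:Wlow} give
\[
N_a\le2^{m/n}\sup_{0<q<1}q^{-\gamma}g,\qquad
g=(1-q)^m\int_0^qw^{m-2}(1-w)^{a-m-1}\,\d w .
\]
On rescaling $w$ by $q$, we see that the logarithmic derivative of $q^{-\gamma}g$
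is at least $(m-1-\gamma)/q-(a-1)/(1-q)$. The supremum may therefore be
restricted to
\[
q\ge\frac{m-1-\gamma}{m+a-2-\gamma}\ge\frac{13m/24}{3n/4}>\frac{4\gamma}9 ,
\]
and there $q^{-\gamma}\le6^{3/8}<2$. Hence $N_a\le2^{5/4}\max g$.

In the variable $y=-\log(1-q)$, the function $g$ is the convolution on $(0,\infty)$
of $\e^{-my}$ with $(1-\e^{-y})^{m-2}\e^{-ay}$. It is log-concave, with Laplace
transform $(m-2)!/((m+z)(a+z)_{m-1})$. Normalised to have integral $1$, it is the
density $f_1$ of a sum of independent exponential variables with rates
$m$ and $a,a+1,\dots,a+m-2$. So \eqref{eq:boundC} becomes
\begin{equation}\label{eq:low}
\lambda_m(\Omega)\ge\frac{4^m(m-1)\,(n-a)_{m+1}\,(a)_{m-1}}{2^{5/4}\max f_1}.
\end{equation}

The bound $U$ is too crude in this range. Instead we test the ball with
$\phi(|x|^2)$, where
\[
\phi(s)=\frac1{(m-1)!}\int_s^1(\sigma-s)^{m-1}\sigma^{-n/2}\,\d\sigma .
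\]
This is admissible, as one sees by approximating $\sigma^{-n/2}$ from below by
functions in $C_0^\infty(0,1)$. By \eqref{eq:radial}, $E=1/m$. With $s=\e^{-y}$,
the function $s^{n/2}\phi(s)$ has Laplace transform $1/((m+z)(n/2+z)_m)$. After
normalisation it is the density $f_2$ of a sum of independent exponential
variables with rates $m$ and $n/2,n/2+1,\dots,n/2+m-1$. Hence
\begin{equation}\label{eq:up}
\lambda_m(\Ball)\le\frac{4^mm\,(n/2)_m^2}{\|f_2\|_2^2}.
\end{equation}

It remains to compare the two densities. Since $a\le n/2+1$, their Fourier
transforms obey
\[
|\widehat f_2(\xi)|^2\ge\frac{|\widehat f_1(\xi)|^2}{1+4\xi^2/n^2}.
\]
The mean of $\xi^2$ with weight $1/((m^2+\xi^2)(a^2+\xi^2))$ is $ma$. Its mean
with weight $|\widehat f_1|^2$ is no larger, because the remaining factors
decrease in $|\xi|$. By Jensen's inequality and Plancherel's theorem,
\[
\|f_2\|_2^2\ge\frac{\|f_1\|_2^2}{1+4ma/n^2}\ge\frac{12}{19}\,\|f_1\|_2^2 .
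\]
If $f_1$ is maximal at $y_0$, log-concavity gives
$f_1(y_0+y/2)^2\ge f_1(y_0)f_1(y_0+y)$. Integrating in $y$, we get
$\|f_1\|_2^2\ge\frac12\max f_1$.

Finally, $(n-a)_{m+1}(a)_{m-1}$ is log-concave in $a$. Its values at $a=n/2$ and
$a=n/2+1$ show that it is at least $(1-2/n)(n/2)_m^2$ between them. Dividing
\eqref{eq:low} by \eqref{eq:up}, we obtain
\[
\frac{\lambda_m(\Omega)}{\lambda_m(\Ball)}\ge
\frac23\cdot\frac56\cdot2^{-5/4}\cdot\frac6{19}>\frac1{16}.
\]
This completes the proof of \eqref{eq:main}.

\section{Example: five dimensions}\label{sect:example}

The estimates just made were chosen for uniformity, and particular cases give
better constants. For $d=5$ we have $W=\rho^5+\frac52r^2\rho^3$. If $m\ge3$, the
supremum defining $M_1$ is attained at $\rho^5=1-5/(2m)$, and \eqref{eq:boundB}
reads
\[
\lambda_m(\Omega)\ge\frac{4^m(m-1)\,m!\,(m-1)!}{\Beta(3/2,m+1)}
\Bigl(1-\frac5{2m}\Bigr)^{1-2m/5}\qquad(|\Omega|=|\Ball|).
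\]
The ratio of the right-hand side to $U$ exceeds $0.41$ for $m=3$ and $0.68$ for
$m=10$. It tends to $3\e/2^{7/2}\approx0.72$ as $m\to\infty$. For comparison, the
sharp clamped plate inequality gives
$\lambda_m(\Omega)\ge\lambda_2(\Ball)^{m/2}$. This is of about the same strength
when $m=3$, but is less than $10^{-6}\,U$ when $m=10$.

\section{Remarks on the constant}\label{sect:remarks}

The argument behind \eqref{eq:boundB} is lossy even when $\Omega$ is a ball. For a
radial function $v=\phi(|y|^2)$ supported in a ball, equality in
Lemma~\ref{lem:complex} requires $\phi^{(m)}$ to be a multiple of $s^{-j}$, so that
$v$ is a Green function of that ball. The sections of the true eigenfunction are
smooth, and are never of this form.

There is a second loss. For the ball, the plane tangent to the sphere of radius
$r$ has a section of radius $\rho=\sqrt{1-r^2}$, and contributes the weight
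$r^{-2j}(1-r^2)^{j-m}$. Lemma~\ref{lem:contact} supplies one contact point and no
control over $r$, so we must replace this weight by its minimum. The optimal $j$
places the minimum near $r^2=n/(2m+n)$, where the mass of the test function
$(1-|x|^2)^m$ lies. This is why $j$ must vary with $m$ and $d$, and why lines
alone lose a factor as large as $2^{d/2}$. A proof of \eqref{eq:conj} along these
lines would have to let the dimension of the planes vary with the convex body. We
have not been able to do this.

\end{document}
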